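\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\disp}{disp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}


\begin{document}

\title[Fully polynomial constructions for the dispersion]{Fully polynomial deterministic constructions of sets with small dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that lists $\cO(\eps^{-2}\log d)$ points of $[0,1]^d$ meeting every axis-parallel box of volume larger than $\eps$. It uses $\cO(\eps^{-2}d\log^2 d)$ operations, only a factor $\log d$ more than is needed to write down that many points. The construction of Ullrich and Vyb\'iral uses more points and has a running time that is super-exponential in $\eps^{-1}$.

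If $\eps=d^{-\alpha}$ with any fixed $\alpha>0$, our method finds in polynomial time a set whose size is within a constant factor of the minimum. Sets of these sizes were so far available only through probabilistic arguments.
\end{abstract}
\maketitle

\section{Introduction and Results}

The \emph{dispersion} of a finite set $P\subset[0,1]^d$ is
\[
\disp(P):=\sup\bigl\{|B|\colon B \text{ is a box with } B\cap P=\varnothing\bigr\}.
\]
Here a \emph{box} is a product $B=I_1\times\dots\times I_d$ of non-empty open intervals $I_j\subset(0,1)$, and $|B|$ is its volume. Admitting arbitrary intervals leads to the same number. For $\eps\in(0,1)$ we put
\[
N(\eps,d):=\min\bigl\{\#P\colon P\subset[0,1]^d,\ \disp(P)\le\eps\bigr\}.
\]
Throughout, $\log$ is the logarithm to base $2$.

Sets with small dispersion serve as sample points in optimization, in the recovery of rank one tensors and in the discretization of norms, see \cite{BDDG14,Nie83,Te18}. These applications need the points themselves, so the cost of finding them matters as well as their number.

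Much is known about the size of $N(\eps,d)$. For fixed small $\eps$ it is of order $\log d$, see \cite{AHR17,Sos18}, and for fixed $d$ it is of order $\eps^{-1}$, see \cite{AHR17,BC22}. The dependence on both parameters was studied, among others, in \cite{AL24,Lit21,TVV24,UV18}. The best results are due to Wengiel \cite{W26}, who proved for $2\le\eps^{-1}\le d$ that
\begin{equation}\label{eq:W1}
N(\eps,d)\le \frac{C}{\eps^{2}}\,\min\biggl\{\log d,\ \Bigl(1+\frac{\log d}{\log(1/\eps)}\Bigr)^2\biggr\}.
\end{equation}
By \cite{TVV24}, this is sharp up to a factor $\log(1/\eps)$ when $d^{-1/2}\le\eps<1/4$. Wengiel also determined the order of $N(\eps,d)$ when $\eps$ is a power of $d$. Let $\alpha_0:=0$ and, for $k\ge1$,
\begin{equation}\label{eq:F}
\alpha_k:=k-1+2^{-k},\qquad \mu_k:=\frac1{2^k-1},\qquad F_k(\eps,d):=\eps^{-1-\mu_k}\,d^{\,1-k\mu_k}.
\end{equation}
If $\eps=d^{-\alpha}$ with a fixed $\alpha\in(\alpha_{k-1},\alpha_k]$, then $N(\eps,d)$ is of order $F_k(\eps,d)$. For example, $F_1(\eps,d)=\eps^{-2}$ and $F_2(1/d,d)=d^{5/3}$.

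These upper bounds rely on random points. No efficient way to certify the outcome is known, and the largest empty box problem is NP-hard when $d$ is part of the input \cite{BK10}. Among the explicit sets, digital nets have size $C^d/\eps$, see \cite{AHR17}, and sparse grids have size at most $(2d)^{\log(1/\eps)}$, see \cite{Kr18}. Ullrich and Vyb\'iral \cite{UV22} used coding theory to reach a logarithmic dependence on $d$. The main theorem of their 2019 preprint gives
\[
\cO\Bigl(\eps^{-6}\log^6(1/\eps)\,\log\max\{d,2/\eps\}\Bigr)
\]
points. There, and also in the journal version, the running time is polynomial in $d$ but super-exponential in $\eps^{-1}$. They asked for a construction in time polynomial in both parameters, ideally with $\cO(N(\eps,d))$ points.

\begin{remark}
Polynomial time alone can be had from earlier work. After a discretization, the hitting sets for combinatorial rectangles of Linial, Luby, Saks and Zuckerman \cite{LLSZ97} give $(\eps^{-1}\log d)^{\cO(1)}$ points in time $(d/\eps)^{\cO(1)}$. The difficulty is to keep the size of the random constructions. For the closely related cover-free families this was done by Porat and Rothschild \cite{PR11}, see also \cite{BG17}.
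\end{remark}

Our first result attains \eqref{eq:W1} deterministically and in almost linear time.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\it There is an absolute constant $C$ such that, for all $\eps\in(0,\frac14]$ and $d\ge2$, Algorithm~2 with $k=1$ outputs a set $P\subset[0,1]^d$ with $\disp(P)\le\eps$ and
\[
\#P\le M:=\frac{C}{\eps^{2}}\,\min\biggl\{\log d,\ \Bigl(1+\frac{\log d}{\log(1/\eps)}\Bigr)^2\biggr\}.
\]
It uses $\cO(Md\log d)$ operations.}
\medskip

For general $k$, the same algorithm attains the bounds $F_k$, see Theorem~\ref{thm:general}. Together with the known lower bounds, this has the following consequence.

\medskip
\noindent{\bf Corollary~\ref{cor:opt}.}
{\it Fix $\alpha>0$ and $\eta\in(0,1]$. For $\eps\in(0,\frac14)$ and $d\ge2$, a set with dispersion at most $\eps$ and at most $M$ points can be computed deterministically with $\cO(Md\log d)$ operations, where
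\begin{enumerate}
\item[(i)] $M=C_\alpha\, N(\eps,d)$ if $\eps=d^{-\alpha}$;
\item[(ii)] $M=C_\alpha\log(1/\eps)\,N(\eps,d)$ if $\eps\ge d^{-\alpha}$;
\item[(iii)] $M=C_\eta\,\eps^{-\eta}N(\eps,d)$ without any restriction.
\end{enumerate}}
\medskip

Part (i) answers the question of \cite{UV22} in its strong form whenever $\eps$ is a fixed power of $d$. We stress that the existence of sets of these sizes is known from \cite{W26}. The new statement is that they can be computed.

The proof starts from the observation of Sosnovec \cite{Sos18} that a large box has few sides missing a given number. A code of large distance therefore allows us to write a suitable value into the coordinate of a short side without harming the other coordinates. Another code merges the remaining coordinates into few. All codes are read at the same position, so that their lengths do not multiply and the factor $\log d$ is paid only once. Combined with a splitting into blocks, this reduces the dimension to a power of $\log\log(1/\eps)$, where exhaustive search is cheap. The result, proved in Section~\ref{sec:core}, loses a small power of the volume. In Section~\ref{sec:main} we apply it only to what remains of a box after its $k$ sides nearest to the boundary have been removed. For the most expensive boxes this remainder has almost full volume, and the loss disappears in a convergent series.

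Several ingredients are taken from elsewhere. The codes are those of Porat and Rothschild \cite{PR11} and of Reed and Solomon. Overwriting coordinates along the classes of a Reed--Solomon code goes back to Kautz and Singleton \cite{KS64}, and it is applied to random points in \cite[Section~4.3]{W26}. Dimension reduction by hashing appears in \cite{LLSZ97,UV22}. Splitting into consecutive blocks, followed by exhaustive search, is the method of Naor, Schulman and Srinivasan \cite{NSS95}.

\section{Tools from Coding Theory}\label{sec:codes}

We write $[d]:=\{1,\dots,d\}$. A finite set $P\subset(0,1)^d$ is called \emph{$r$-piercing} if it meets every box of volume larger than $2^{-r}$, so that $\disp(P)\le2^{-r}$. This property survives the deletion of coordinates. Since $1-x\le\ln(1/x)$, we have
\begin{equation}\label{eq:deficit}
\sum_{j=1}^d\bigl(1-|I_j|\bigr)<r\qquad\text{whenever}\quad |I_1\times\dots\times I_d|>2^{-r}.
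\end{equation}
Point sets are stored as lists, and our bounds on their sizes include repetitions. An \emph{operation} is a memory access or an arithmetic operation on integers with $\cO(\log(d/\eps))$ bits. All coordinates will be dyadic rationals of this length.

\subsection{Codes of large distance}

It is convenient to describe a code by its coordinate functions.

\begin{definition}[$(d,m)$-codes]
Let $d,m\ge2$ be integers. A \emph{$(d,m)$-code} with \emph{alphabet size} $q$ and \emph{length} $L$ is a family of maps $h_\sigma\colon[d]\to[q]$, $0\le\sigma<L$, such that $L$ is a power of two and, for all $i\ne j$, the equality $h_\sigma(i)=h_\sigma(j)$ holds for at most $L/m$ values of $\sigma$.
\end{definition}

We call $\sigma$ the \emph{seed}, and we extend every family indexed by seeds periodically in $\sigma$. When several families are used together, a \emph{random seed} is uniformly distributed on $\{0,\dots,L-1\}$, where $L$ is the largest of their lengths. It is then uniform modulo each of the lengths. We shall only use union bounds, so the dependence between the families does no harm.

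\begin{lemma}\label{lem:codes}
For all integers $d,m\ge2$ there are $(d,m)$-codes of the following three kinds:
\begin{enumerate}
\item[(I)] $q=d$ and $L=1$;
\item[(II)] $q\le6m$ and $L\le24\min\{m,d\}\lceil\log d\rceil$;
\item[(III)] $q\le4m\kappa$ and $L\le2m\kappa$, where $\kappa=\lceil\log d/\log m\rceil$.
\end{enumerate}
Each of them can be computed with $\cO(dqL\log d)$ operations.
\end{lemma}

\begin{proof}
For (I), take the identity. This also settles (II) if $d\le6m$.

For $d>6m$ we follow the idea of \cite{PR11}. Choose a prime $q\in[3m,6m]$ and the least $s$ with $q^s\ge d$. Then $q^s<qd<d^2$. Let $L$ be the least power of two with $L\ge2q\lceil\log d\rceil$. We select $\xi_0,\dots,\xi_{L-1}\in\F_q^s$ one after another. At each stage, a vector $y\in\F_q^s\setminus\{0\}$ has the weight $2^{\nu(y)}$, where $\nu(y)$ is the number of selected vectors $\xi$ with $\langle\xi,y\rangle=0$.

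The entries of the next vector $\xi$ are fixed from left to right. Consider those $y$ whose last non-zero entry is in position $p$. Once the first $p-1$ entries of $\xi$ are known, each such $y$ satisfies $\langle\xi,y\rangle=0$ for exactly one value of the $p$-th entry. We take a value for which the affected $y$ carry at most a $1/q$ fraction of the weight of this group. Thus each new vector multiplies the total weight by at most $1+1/q$. In the end $2^{\nu(y)}\le d^2e^{L/q}$ for every $y\neq0$, and hence
\[
\nu(y)\le(1+\log e)\,L/q\le L/m.
\]
Now take distinct $y_1,\dots,y_d\in\F_q^s$ and put $h_\sigma(j):=\langle\xi_\sigma,y_j\rangle$. Each $\xi_\sigma$ costs $\cO(sq^s)=\cO(qd\log d)$ operations, and all weights are at most $d^{\cO(1)}$.

For (III), let $L$ be the least power of two with $L\ge m\kappa$, and let $q\in[L,2L]$ be prime. As $q^\kappa\ge d$, there are distinct polynomials $f_1,\dots,f_d$ over $\F_q$ of degree less than $\kappa$. Two of them agree at fewer than $\kappa\le L/m$ points, so we can put $h_\sigma(j):=f_j(\sigma)$. This costs $\cO(dL\kappa)$ operations. In both cases, the prime is found by sieving within the stated time.
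\end{proof}

\subsection{Merging coordinates}

A map $g\colon[d]\to[K]$ turns a point $y\in(0,1)^K$ into the point $y\circ g:=(y_{g(1)},\dots,y_{g(d)})$. For boxes without very short sides, this costs little volume.

\begin{lemma}\label{lem:merge}
Let $\tau\in(0,\frac12]$, and let $B\subset(0,1)^d$ be a box with $|B|>2^{-r}$ all of whose sides are longer than $\tau$. Let $(g_\sigma)$ be a $(d,m)$-code with values in $[K]$, where $m\ge32r^2/\tau$. Then, with probability at least $7/8$, the set
\[
\bigl\{y\in(0,1)^K\colon y\circ g_\sigma\in B\bigr\}
\]
is a box of volume at least $|B|/2$.
\end{lemma}

\begin{proof}
Put $e_j:=1-|I_j|$. For $c\in[K]$, let $X_c$ be the sum of $e_ie_j$ over all pairs $i<j$ in the class $g_\sigma^{-1}(c)$, and let $X:=\sum_cX_c$. By \eqref{eq:deficit}, the expectation of $X$ is at most $r^2/(2m)\le\tau/64$. Hence $X\le\tau/8$ with probability at least $7/8$. We fix such a seed.

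The set in question is $\prod_cJ_c$, where $J_c$ is the intersection of $(0,1)$ and the $I_j$ with $g_\sigma(j)=c$. Let $S$ be the sum of the $e_j$ and $\pi_c$ the product of the $|I_j|$ over this class. Then $|J_c|\ge1-S$, and we claim that
\begin{equation}\label{eq:class}
1-S\ge\pi_c\,(1-4X_c/\tau).
\end{equation}
If $S\le1/2$, the Bonferroni inequalities give $1/2\le1-S\le\pi_c\le1-S+X_c$. Therefore $1-S\ge\pi_c(1-2X_c)$. If $S>1/2$, let $e_i$ be the largest term of $S$. From $S^2\le e_iS+2X_c$ we get $S-e_i\le4X_c$, and so
\[
1-S\ge|I_i|-4X_c\ge|I_i|\,(1-4X_c/\tau)\ge\pi_c\,(1-4X_c/\tau).
\]
This proves \eqref{eq:class}. Multiplying over $c$ gives $\prod_c|J_c|\ge|B|(1-4X/\tau)\ge|B|/2$.
\end{proof}

\subsection{Overwriting coordinates}

Short sides are treated separately. To an open interval $I\subset(0,1)$ we attach three numbers. The integer $a=a(I)$ is defined by
\[
2^{-a}<|I|\le2^{-a+1}.
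\]
The point $z=z(I)$ is the smallest element of the non-empty set $I\cap2^{-a}\Z$. Finally, the \emph{depth} $b=b(I)$ is the integer with
\begin{equation}\label{eq:depth}
2^{-b}\le\min\{z,1-z\}<2^{-b+1}.
\end{equation}
Then $1\le b\le a$, and $(0,1)$ has depth $1$. For $1\le b\le a$, let $Z(a,b)$ be the set of all $z\in2^{-a}\Z$ that satisfy \eqref{eq:depth}. We have
\begin{equation}\label{eq:Z}
\#Z(a,b)\le2^{a-b+1}.
\end{equation}
The \emph{depth of a box} is the largest depth of its sides. If $r$ is an integer and $|B|>2^{-r}$, then $a(I_j)\le r$ for all $j$, so $B$ has depth at most $r$.

For $x\in(0,1)^d$, $h\colon[d]\to[q]$, $c\in[q]$ and $z\in(0,1)$, we denote by $x[h,c,z]$ the point obtained from $x$ by writing $z$ into all coordinates $j$ with $h(j)=c$.

\begin{lemma}\label{lem:over}
Let $B\subset(0,1)^d$ be a box and let $i_1,\dots,i_w\in[d]$ be distinct. Put $z_p:=z(I_{i_p})$ and $b_p:=b(I_{i_p})$. Let $B^*$ arise from $B$ by replacing the sides $I_{i_1},\dots,I_{i_w}$ with $(0,1)$, and assume $|B^*|>2^{-r}$. Let $(h^p_\sigma)$ be a $(d,m_p)$-code for each $p\in[w]$. Then, outside an event of probability at most $\sum_{p=1}^w(w+r2^{b_p})/m_p$, we have
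\[
x\bigl[h^1_\sigma,h^1_\sigma(i_1),z_1\bigr]\cdots\bigl[h^w_\sigma,h^w_\sigma(i_w),z_w\bigr]\in B\qquad\text{for all }x\in B^*.
\]
\end{lemma}

\begin{proof}
Let $U_p:=\{j\colon z_p\notin I_j\}$, so that $i_p\notin U_p$. An interval that misses $z_p$ has length at most $1-2^{-b_p}$. Applying \eqref{eq:deficit} to $B^*$ gives $\#U_p\le w+r2^{b_p}$. Thus, outside an event of the stated probability, $h^p_\sigma(j)\ne h^p_\sigma(i_p)$ for all $p$ and all $j\in U_p$. In that case every value written into a coordinate $j$ belongs to $I_j$. Each of the coordinates $i_1,\dots,i_w$ is written at least once. A coordinate $j$ that is never written keeps the value $x_j$, which lies in $I_j$ because $x\in B^*$.
\end{proof}

\section{Almost Linear Dependence on the Volume}\label{sec:core}

In this section we construct sets $Q_\sigma$ of size about $2^r$, independent of $d$, such that each box of volume larger than $2^{-r}$ meets most of them. The dimension and the depth of the box enter only through the number of seeds.

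\subsection{Exhaustive search and splitting}

We begin with the greedy algorithm. It gives small sets, but it is affordable only in very low dimension.

\begin{lemma}\label{lem:greedy}
For integers $K,s\ge1$, an $s$-piercing set in dimension $K$ with $\cO(K(s+\log K)\,2^s)$ points can be computed with $2^{\cO(K(s+\log K))}$ operations.
\end{lemma}

\begin{proof}
Let $\ell$ be the least power of two with $\ell\ge K2^{s+2}$. Rounding the endpoints of a box inwards to multiples of $1/\ell$ reduces its volume by at most $2K/\ell\le2^{-s-1}$. It therefore suffices to meet all grid boxes of volume larger than $2^{-s-1}$. There are at most $\ell^{2K}$ of them, and each contains more than a $2^{-s-1}$ fraction of the $\ell^K$ centres of the grid cells. Repeatedly choose a centre that lies in the largest number of those grid boxes which have not been met yet. Each step multiplies their number by at most $1-2^{-s-1}$, so none is left after $\lceil2^{s+2}K\ln\ell\rceil$ steps. The cost is $\ell^{\cO(K)}$.
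\end{proof}

The next lemma passes from large volumes to small ones in a fixed dimension.

\begin{lemma}\label{lem:split}
Let $K,u,r\ge1$ be integers and $G\ge1$. Suppose that for each $s\in[u]$ we are given an $s$-piercing set $W_s$ in dimension $K$ with $\#W_s\le G2^s$. Then we can list an $r$-piercing set in dimension $K$ with at most
\[
2^r\,(4GKr)^{2r/u+1}
\]
points. The number of operations is $\cO(K)$ times this bound.
\end{lemma}

\begin{proof}
A \emph{pattern} is a partition of $[K]$ into $p\le2r/u+1$ consecutive blocks, together with numbers $s_1,\dots,s_p\in[r]$ such that $\sum_i(s_i-1)<r$, and $s_i\le u$ for every block with more than one element. On a block with one element we use the set $2^{-s_i}\Z\cap(0,1)$. On any other block we use the projection of $W_{s_i}$. For each pattern we list the Cartesian product of these sets, which has at most $2^r(2G)^p$ points. There are at most $(Kr)^p$ patterns with $p$ blocks, and summing over $p$ gives the bound.

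Now let $|B|>2^{-r}$. Form blocks from left to right: start with the first unused coordinate, and add further coordinates as long as the product of the side lengths stays above $2^{-u}$. Let $v_1,\dots,v_p$ be the products over the resulting blocks. Then $v_i>2^{-u}$ unless the block has one element, and $v_iv_{i+1}\le2^{-u}$. The latter gives $u\lfloor p/2\rfloor<r$. Defining $s_i$ by $2^{-s_i}<v_i\le2^{-s_i+1}$, we obtain a pattern, and its product set meets $B$.
\end{proof}

\subsection{Reduction of the dimension}

Fix an integer $A\ge1$ and put
\[
K(r):=192\,r^{A+2}.
\]
Lemmas~\ref{lem:merge} and~\ref{lem:over} allow us to pass from dimension $K(r)$ to any dimension.

\begin{lemma}\label{lem:reduce}
Let $d,r\ge2$ and $b\in[r]$ be integers, and let $\Gamma\ge1$. Suppose that for each $s\in[r+1]$ we are given an $s$-piercing set $Y_s$ in dimension $K(r)$ with $\#Y_s\le\Gamma2^s$. Then we can list sets $Q_\sigma\subset(0,1)^d$, $0\le\sigma<L$, where $L$ is a power of two, with
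\[
L=\cO\bigl(\min\{d,\,r^{A+2}2^b\}\log d\bigr)\qquad\text{and}\qquad\#Q_\sigma\le4\Gamma\,2^{(1+13/A)r},
\]
such that every box of volume larger than $2^{-r}$ and depth at most $b$ meets $Q_\sigma$ for at least $3/4$ of the seeds. This takes $\cO_A(dL\,\Gamma\,2^{(1+14/A)r}\log d)$ operations.
\end{lemma}

\begin{proof}
We use codes of kind (II). Let $(g_\sigma)$ be a $(d,32r^{A+2})$-code; its values lie in $[K(r)]$. For $\beta\in[b]$, let $(h^\beta_\sigma)$ be a $(d,16r^22^\beta)$-code; its alphabet size is $q_\beta\le96r^22^\beta$. The largest length $L$ of these codes satisfies the asserted bound.

Consider an integer $0\le w\le r/(A\log r)$ and pairs $(a_p,b_p)\in[r]\times[b]$, $p\in[w]$, such that $b_p\le a_p$ and
\[
s:=r+1-\sum_{p=1}^w(a_p-1)\ge1.
\]
For each such choice we put into $Q_\sigma$ all the points
\[
(y\circ g_\sigma)\bigl[h_\sigma^{b_1},c_1,z_1\bigr]\cdots\bigl[h_\sigma^{b_w},c_w,z_w\bigr],
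\qquad y\in Y_s,\ \ c_p\in[q_{b_p}],\ \ z_p\in Z(a_p,b_p).
\]
By \eqref{eq:Z}, their number is at most
\[
\Gamma2^s\prod_{p=1}^w\bigl(192\,r^22^{a_p}\bigr)=\Gamma\,2^{r+1}(384\,r^2)^w.
\]
There are at most $r^{2w}$ choices of the pairs, and $384r^4\le r^{13}$. Summing over $w$ gives $\#Q_\sigma\le\Gamma2^{r+1}\cdot2\cdot2^{13r/A}$. Each point costs $\cO(dr)$ operations, and the codes together cost $\cO\bigl(d(K(r)+r^22^r)L\log d\bigr)$. This proves the bound on the running time.

Let $B$ have volume larger than $2^{-r}$ and depth at most $b$. Put $\tau:=r^{-A}$, and let $I_{i_1},\dots,I_{i_w}$ be the sides of length at most $\tau$. From $\tau^w>2^{-r}$ we get $w<r/(A\log r)\le r$. Put $a_p:=a(I_{i_p})$ and $b_p:=b(I_{i_p})$, and let $B^*$ be as in Lemma~\ref{lem:over}. Then
\[
1\ge|B^*|>2^{-r}\prod_{p=1}^w2^{a_p-1}=2^{1-s},
\]
so these pairs are among our choices. Also $|B^*|>2^{-r}$, and all sides of $B^*$ are longer than $\tau$. By Lemma~\ref{lem:merge}, with probability at least $7/8$ there is $y\in Y_s$ with $y\circ g_\sigma\in B^*$. The exceptional event of Lemma~\ref{lem:over} has probability at most
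\[
\sum_{p=1}^w\frac{w+r2^{b_p}}{16r^22^{b_p}}\le\frac{w}{8r}\le\frac18.
\]
Hence $Q_\sigma$ meets $B$ with probability at least $3/4$.
\end{proof}

\subsection{Applying the reduction twice}

The dimension $K(r)$ is still too large for Lemma~\ref{lem:greedy}. By Lemma~\ref{lem:split}, however, we only need $s$-piercing sets with $s=\cO(\log r)$ in this dimension, and for those we can reduce once more. Below, $r_0$ is a sufficiently large constant depending on $\eta$.

\vskip.4cm
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Algorithm 1} (parameter $\eta\in(0,1]$; input $d,r\ge2$ and $b\in[r]$)
\begin{enumerate}
\item Set $A:=\lceil62/\eta\rceil$, $K:=K(r)$ and $u:=A^2\lceil\log r\rceil$. If $r<r_0$, compute $Y_1,\dots,Y_{r+1}$ in dimension $K$ by Lemma~\ref{lem:greedy} and go to (5);
\item For $2\le s\le u$, compute $s'$-piercing sets in dimension $K(s)$ for all $s'\in[s+1]$ by Lemma~\ref{lem:greedy};
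\item Apply Lemma~\ref{lem:reduce} to them with $(K,s,s)$ in place of $(d,r,b)$, and let $W_s$ be the union over all seeds. Set $W_1:=W_2$;
\item From $W_1,\dots,W_u$, compute $s$-piercing sets $Y_s$ in dimension $K$ for all $s\in[r+1]$ by Lemma~\ref{lem:split};
\item Apply Lemma~\ref{lem:reduce} to $Y_1,\dots,Y_{r+1}$ and output the sets $Q_\sigma$.
\end{enumerate}
\end{minipage}}
\vskip.4cm

\begin{theorem}\label{thm:core}
Algorithm~1 outputs sets $Q_\sigma\subset(0,1)^d$, $0\le\sigma<L$, where $L$ is a power of two, with
\[
L\le C_\eta\,2^{\eta r}\,2^b\log d\qquad\text{and}\qquad\#Q_\sigma\le C_\eta\,2^{(1+\eta)r}.
\]
Every box of volume larger than $2^{-r}$ and depth at most $b$ meets $Q_\sigma$ for at least $3/4$ of the seeds. The algorithm uses $\cO_\eta(dL\,2^{(1+\eta)r}\log d)$ operations.
\end{theorem}

\begin{proof}
The bound on $L$ follows from Lemma~\ref{lem:reduce}, since $r^{A+2}=\cO_\eta(2^{\eta r})$. For $r<r_0$, both $\Gamma$ and the cost of the sets $Y_s$ are $\cO_\eta(1)$, and that lemma gives all the other claims. Let now $r\ge r_0$.

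In step (2), the quantity $K(s)(s'+\log K(s))$ is at most a power of $\log r$, with an exponent depending on $A$. For $r_0$ large, this step therefore costs $\cO(2^r)$ operations, and it yields sets with at most $\Gamma'2^{s'}$ points, where $\Gamma'=(\log r)^{\cO_A(1)}$.

Every box of volume larger than $2^{-s}$ has depth at most $s$. Thus the set $W_s$ of step (3) is $s$-piercing, and it has $\cO(K\log K\cdot\Gamma'\,2^{13u/A}\,2^s)$ points. For $r_0$ large, we obtain
\[
\#W_s\le G2^s\quad\text{for all }s\in[u],\qquad\text{where }G:=r^{A+3}\,2^{13u/A}.
\]
This step costs $r^{\cO_A(1)}$ operations.

We have $A\ge7$ and $r^A\le2^{u/A}$. For $r_0$ large, it follows that
\[
4GK(r+1)\le r^{2A+7}\,2^{13u/A}\le2^{16u/A}\qquad\text{and}\qquad\frac{2(r+1)}u+1\le\frac{3r}u.
\]
Hence step (4) gives $\#Y_s\le\Gamma2^s$ with $\Gamma:=2^{48r/A}$, at a total cost of $\cO(K\Gamma2^r)$. Finally, step (5) yields $\#Q_\sigma\le4\cdot2^{(1+61/A)r}$ with $\cO_A(dL\,2^{(1+62/A)r}\log d)$ operations. This dominates the earlier steps, and $62/A\le\eta$.
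\end{proof}

\section{Removing the Loss in $\eps^{-1}$}\label{sec:main}

With $b=r=\lceil\log(1/\eps)\rceil$, the union of the sets $Q_\sigma$ already has dispersion at most $\eps$ and $\cO_\eta(\eps^{-2-2\eta}\log d)$ points. We now remove $\eta$ from the exponent, and we obtain smaller exponents when $d$ is not too large.

Fix $k\ge1$. In Sections~\ref{sec:types} and~\ref{sec:balance} all constants may depend on $k$, and we write
\[
\mu:=\mu_k,\qquad\eta:=\mu/6,\qquad n:=\lceil\log(1/\eps)\rceil,\qquad D:=\log d.
\]
We assume $d\ge k$. Otherwise, we run the algorithm in dimension $k$ and delete the surplus coordinates.

\subsection{Sorting the boxes by their deepest sides}\label{sec:types}

A \emph{type} is a tuple $\theta=(a_1,\dots,a_k,b_1,\dots,b_k)$ of positive integers such that $b_1\ge\dots\ge b_k$, $b_p\le a_p$ for all $p$, and
\begin{equation}\label{eq:r}
r=r(\theta):=n+k+1-\sum_{p=1}^ka_p\ge2.
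\end{equation}
It records the lengths and depths of the $k$ deepest sides of a box, while $r$ measures the volume of the rest. Since $a_p\le n$, there are at most $n^{2k}$ types.

\vskip.4cm
\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\bf Algorithm 2} (parameter $k\ge1$; input $\eps\in(0,\frac14]$ and $d\ge2$)

\smallskip
For every type $\theta$, do the following.
\begin{enumerate}
\item Run Algorithm~1 with $r=r(\theta)$ and $b=\min\{b_k,r\}$. Let $(Q_\sigma)$ be the output and $L_0$ its number of seeds;
\item For $p\in[k]$, set $m_p:=4k^2r2^{b_p}$. We shall use a $(d,m_p)$-code with alphabet size $q_p$ and length $L_p$. Write $L:=\max\{L_0,\dots,L_k\}$;
\item Among the $3^k$ ways to choose the kinds of these codes, select one for which Lemma~\ref{lem:codes} gives the smallest bound on $Lq_1\cdots q_k$, and compute the codes $(h^1_\sigma),\dots,(h^k_\sigma)$;
\item Output the points
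\[
x\bigl[h^1_\sigma,c_1,z_1\bigr]\cdots\bigl[h^k_\sigma,c_k,z_k\bigr]
\]
for all $0\le\sigma<L$, $x\in Q_\sigma$, $c_p\in[q_p]$ and $z_p\in Z(a_p,b_p)$.
\end{enumerate}
\end{minipage}}
\vskip.4cm

The cost of a type is measured by
\begin{equation}\label{eq:M}
M_\theta:=2^{(1+\eta)r}L\prod_{p=1}^k2^{a_p-b_p}q_p=2^{n+k+1}\,2^{\eta r}\,L\prod_{p=1}^k\frac{q_p}{2^{b_p}},
\end{equation}
where the equality comes from \eqref{eq:r}.

\begin{lemma}\label{lem:correct}
The output $P$ of Algorithm~2 satisfies $\disp(P)\le\eps$. A type $\theta$ contributes $\cO(M_\theta)$ points and $\cO(M_\theta\,d\log d)$ operations.
\end{lemma}

\begin{proof}
The number of points is bounded by Theorem~\ref{thm:core} and \eqref{eq:Z}, and each point costs $\cO(d)$ operations in step (4). Since $L_02^{(1+\eta)r}\le M_\theta$ and $q_pL_p\le M_\theta$, Theorem~\ref{thm:core} and Lemma~\ref{lem:codes} cover the other steps.

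Let $|B|>2^{-n}$. Choose $k$ sides $I_{i_1},\dots,I_{i_k}$ of largest depth, in order of non-increasing depth. Put $a_p:=a(I_{i_p})$ and $b_p:=b(I_{i_p})$, and let $B^*$ be as in Lemma~\ref{lem:over}. With $r=n+k+1-\sum_pa_p$ we have
\[
1\ge|B^*|>2^{-n}\prod_{p=1}^k2^{a_p-1}=2^{1-r}.
\]
Hence $r\ge2$, and we have obtained a type. The box $B^*$ has depth at most $\min\{b_k,r\}$, so it meets $Q_\sigma$ with probability at least $3/4$. The exceptional event of Lemma~\ref{lem:over} has probability at most
\[
\sum_{p=1}^k\frac{k+r2^{b_p}}{4k^2r2^{b_p}}\le\frac12.
\]
Thus, for some seed, step (4) produces a point of $B$.
\end{proof}

\subsection{Summing over the types}\label{sec:balance}

Suppose that we use codes of kind (I) for the $j$ deepest sides. By \eqref{eq:M}, each of them contributes a factor $2^{D-b_p}$, while the number of seeds is then governed by $2^{b_{j+1}}$. This leads to the exponents
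\[
E_j:=b_{j+1}+\sum_{p=1}^j(D-b_p),\qquad j=0,\dots,k-1.
\]
We compare them with
\[
T:=\mu n+(1-k\mu)D,\qquad\text{which satisfies}\quad 2^{n+T}\le4F_k(\eps,d).
\]
The critical depths are $b_p^*:=D-2^{p-1}(D-T)$; they correspond to the scales in the lower bound of \cite{W26}. The distance of a type from the critical situation is measured by
\[
R=R(\theta):=r+\sum_{p=1}^k(a_p-b_p)+\Bigl(\max_jE_j-\min_jE_j\Bigr)\ \ge\ 2.
\]

\begin{lemma}\label{lem:balance}
For every type,
\begin{equation}\label{eq:balance}
\min_jE_j\le T-\mu R+\mu(k+1)\qquad\text{and}\qquad\max_p|b_p-b_p^*|\le CR.
\end{equation}
Moreover, $\sum_\theta2^{-\mu R(\theta)/4}\le C$.
\end{lemma}

\begin{proof}
The weights $\lambda_j:=2^{k-1-j}\mu$, $0\le j<k$, sum to one, and each is at least $\mu$. They satisfy
\[
\lambda_{p-1}-\sum_{j\ge p}\lambda_j=\mu\quad(p\in[k])\qquad\text{and}\qquad\sum_jj\lambda_j=1-k\mu.
\]
Therefore
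\[
\min_jE_j+\mu\Bigl(\max_jE_j-\min_jE_j\Bigr)\le\sum_j\lambda_jE_j=\mu\sum_pb_p+(1-k\mu)D.
\]
By \eqref{eq:r}, we also have
\begin{equation}\label{eq:sumb}
\sum_pb_p=n+k+1-r-\sum_p(a_p-b_p),
\end{equation}
and the first inequality follows.

For the second one, consider the linear map
\[
(x_1,\dots,x_k)\mapsto\Bigl(\sum_px_p,\ x_2-2x_1,\ \dots,\ x_k-2x_{k-1}\Bigr).
\]
It is invertible, because its last $k-1$ components vanish only on the multiples of $(1,2,\dots,2^{k-1})$. As $D-T=\mu(kD-n)$, it sends $(b_p^*)$ to $(n,-D,\dots,-D)$. The image of $(b_p)$ differs from this vector by at most $R+k+1$ in each component. This follows from \eqref{eq:sumb} and from $b_{j+1}-2b_j+D=E_j-E_{j-1}$. Hence $|b_p-b_p^*|\le CR$.

If $R\le\rho$, each of the integers $b_p$ and $a_p-b_p$ can thus take only $\cO(\rho)$ values. So there are $\cO(\rho^{2k})$ types with $R\le\rho$, which gives the last claim.
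\end{proof}

\begin{theorem}\label{thm:general}
Let $k\ge1$, $\eps\in(0,\frac14]$ and $d\ge2$. Algorithm~2 outputs a set $P\subset[0,1]^d$ with $\disp(P)\le\eps$ and $\#P\le M$, and it uses $\cO(Md\log d)$ operations, for each of the following values of $M$.
\begin{enumerate}
\item[(i)] $M=C_k\,F_k(\eps,d)\log d$.
\item[(ii)] If $\alpha_{k-1}\log d\le(1-\gamma)\log(1/\eps)$ for some $\gamma\in(0,1]$, then
\[
M=C_{k,\gamma}\,F_k(\eps,d)\,\Bigl(1+\frac{\log d}{\log(1/\eps)}\Bigr)^{k+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $d<k$, both claims follow from (i) in dimension $k$. Let $d\ge k$. Listing the types costs $\cO(n^{2k})=\cO(F_k(\eps,d))$ operations. By Lemma~\ref{lem:correct}, it remains to estimate $\sum_\theta M_\theta$. In view of step (3), we may do so with any choice of the kinds of the codes. Given a type, let $j$ be an index with minimal $E_j$.

(i) Choose kind (I) for $p\le j$ and kind (II) for $p>j$. Since $b_{j+1}\ge\dots\ge b_k$, Lemma~\ref{lem:codes} and Theorem~\ref{thm:core} give
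\[
L\le C\,2^{\eta r}\,2^{b_{j+1}}D\qquad\text{and}\qquad\prod_{p=1}^k\frac{q_p}{2^{b_p}}\le C\,r^k\prod_{p=1}^j2^{D-b_p}.
\]
We insert this into \eqref{eq:M}, and we use $r^k\le C2^{\eta r}$, $3\eta r\le\mu R/2$ and \eqref{eq:balance}. The result is
\begin{equation}\label{eq:first}
M_\theta\le C\,2^{n}\,2^{3\eta r}\,2^{E_j}D\le C\,2^{n+T}\,2^{-\mu R/2}D.
\end{equation}
Summation by Lemma~\ref{lem:balance} proves (i).

(ii) The constants may now depend on $\gamma$ as well. Put $t:=1+D/n$. As $D\le nt$, part (i) settles the case of bounded $n$, and we may assume that $n$ is large. By Lemma~\ref{lem:balance}, it suffices to show for every type that
\begin{equation}\label{eq:second}
M_\theta\le C\,t^{k+1}\,2^{n+T}\,2^{-\mu R/4}.
\end{equation}
If $R>(4/\mu)\log n$, then $2^{-\mu R/4}D\le D/n\le t$, and \eqref{eq:second} follows from \eqref{eq:first}.

Let $R\le(4/\mu)\log n$. From $D-T=\mu(kD-n)$ and our assumption we obtain
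\[
b_k^*=2^{k-1}\mu\,(n-\alpha_{k-1}D)\ge\gamma n/2.
\]
By \eqref{eq:balance}, this implies $b_1\ge\dots\ge b_k\ge\gamma n/4$ for large $n$. Consequently, $\lceil D/\log m_p\rceil\le4t/\gamma$ for all $p$. We choose kind (I) for $p\le j$ and kind (III) for $p>j$. Then
\[
\max\{q_p,L_p\}\le C\,t\,r\,2^{b_p}\qquad\text{for }p>j.
\]
Moreover, Algorithm~1 was run with $b\le r\le R\le(4/\mu)\log n$, so that
\[
L_0\le C\,2^{(1+\eta)r}D\le C\,n^{C}t\le C\,t\,2^{b_k}.
\]
Now \eqref{eq:M} gives $M_\theta\le C\,t^{k+1}r^{k+1}\,2^{n}\,2^{\eta r}\,2^{E_j}$, and \eqref{eq:second} follows from \eqref{eq:balance} as before.
\end{proof}

The case $k=1$ is the result announced in the introduction.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\eps\in(0,\frac14]$ and $d\ge2$, Algorithm~2 with $k=1$ outputs a set $P\subset[0,1]^d$ with $\disp(P)\le\eps$ and
\[
\#P\le M:=\frac{C}{\eps^{2}}\,\min\biggl\{\log d,\ \Bigl(1+\frac{\log d}{\log(1/\eps)}\Bigr)^2\biggr\}.
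\]
It uses $\cO(Md\log d)$ operations.
\end{theorem}

\begin{proof}
We have $F_1(\eps,d)=\eps^{-2}$ and $\alpha_0=0$. Hence both parts of Theorem~\ref{thm:general} apply, the second one with $\gamma=1$.
\end{proof}

\subsection{Comparison with the lower bounds}

To compare our sets with the optimal ones, we quote two results. They were not used above.

\begin{theorem}[{\cite{TVV24} and \cite[Theorem~1.2]{W26}}]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all $d\ge2$ and $\eps\in(0,\frac14)$.
\begin{enumerate}
\item[(a)] If $\eps>1/(4\sqrt d)$, then $N(\eps,d)\ge c\,\eps^{-2}\log d/\log(1/\eps)$.
\item[(b)] If $k\ge1$ and $d^{\alpha_{k-1}}\le\eps^{-1}\le d^{\alpha_k}$, then $N(\eps,d)\ge c\,F_k(\eps,d)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:opt}
Fix $\alpha>0$ and $\eta\in(0,1]$. For $\eps\in(0,\frac14)$ and $d\ge2$, a set with dispersion at most $\eps$ and at most $M$ points can be computed deterministically with $\cO(Md\log d)$ operations, where
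\begin{enumerate}
\item[(i)] $M=C_\alpha\, N(\eps,d)$ if $\eps=d^{-\alpha}$;
\item[(ii)] $M=C_\alpha\log(1/\eps)\,N(\eps,d)$ if $\eps\ge d^{-\alpha}$;
\item[(iii)] $M=C_\eta\,\eps^{-\eta}N(\eps,d)$ without any restriction.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Choose $k$ with $\alpha_{k-1}<\alpha\le\alpha_k$. Theorem~\ref{thm:general}(ii) with $\gamma=1-\alpha_{k-1}/\alpha$ gives $\cO_\alpha(F_k(\eps,d))$ points, and Theorem~\ref{thm:lower}(b) applies.

(ii) Choose $k$ with $d^{\alpha_{k-1}}<\eps^{-1}\le d^{\alpha_k}$, so that $k<\alpha+2$, and use Theorem~\ref{thm:general}(i). If $k=1$, then $\eps\ge d^{-1/2}$, and we compare with Theorem~\ref{thm:lower}(a). If $k\ge2$, then $\log d\le2\log(1/\eps)$, and we compare with Theorem~\ref{thm:lower}(b).

(iii) If $\eps\ge d^{-3/\eta}$, apply (ii). Otherwise $d<\eps^{-\eta/3}$. For a fixed $k$ with $\mu_k\le\eta/3$ we then have
\[
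F_k(\eps,d)\log d\le\eps^{-1-\eta/3}d^2\le\eps^{-1-\eta}.
\]
On the other hand, $N(\eps,d)\ge\eps^{-1}-1$, as one sees from the first coordinates alone.
\end{proof}

\begin{remark}
Two gaps remain. For very large $d$, Theorem~\ref{thm:main} differs from the lower bound by a factor $\log(1/\eps)$. This gap is present for the existence question too, where it is tied to a long-standing problem on cover-free families, see \cite[Corollary~1.5]{W26}.

For $\eps$ smaller than every fixed power of $d$, we do not know whether the factor $\eps^{-\eta}$ in (iii) can be replaced by a power of $\log(1/\eps)$. Rounding a set of dispersion less than $2^{-s}$ gives binary vectors which show all $2^s$ patterns on any $s$ coordinates. With $d=s^2$ and the bound $N(\eps,d)=\cO(d\eps^{-1}\log\log(8/\eps))$ of \cite{AL24}, such an improvement would produce $2^ss^{\cO(1)}$ vectors with this property in time $2^{\cO(s)}$. The construction of \cite{NSS95} needs $2^ss^{\cO(\log s)}$ vectors.
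\end{remark}

\begin{thebibliography}{99}

\bibitem{AHR17} C. Aistleitner, A. Hinrichs, and D. Rudolf, \emph{On the size of the largest empty box amidst a point set}, Discrete Appl. Math. 230 (2017), 146--150.

\bibitem{AL24} A. Arman and A. E. Litvak, \emph{Minimal dispersion on the cube and the torus}, J. Complexity 85 (2024).

\bibitem{BDDG14} M. Bachmayr, W. Dahmen, R. DeVore, and L. Grasedyck, \emph{Approximation of high-dimensional rank one tensors}, Constr. Approx. 39 (2014), 385--395.

\bibitem{BK10} J. Backer and M. Keil, \emph{The mono- and bichromatic empty rectangle and square problems in all dimensions}, Proc. 9th Latin American Sympos. on Theor. Informatics (2010), 14--25.

\bibitem{BG17} N. H. Bshouty and A. Gabizon, \emph{Almost optimal cover-free families}, arXiv:1507.07368.

\bibitem{BC22} B. Bukh and T.-W. Chao, \emph{Empty axis-parallel boxes}, Int. Math. Res. Not. (2022), 13811--13828.

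\bibitem{KS64} W. H. Kautz and R. C. Singleton, \emph{Nonrandom binary superimposed codes}, IEEE Trans. Inform. Theory 10 (1964), 363--377.

\bibitem{Kr18} D. Krieg, \emph{On the dispersion of sparse grids}, J. Complexity 45 (2018), 115--119.

\bibitem{LLSZ97} N. Linial, M. Luby, M. Saks, and D. Zuckerman, \emph{Efficient construction of a small hitting set for combinatorial rectangles in high dimension}, Combinatorica 17 (1997), 215--234.

\bibitem{Lit21} A. E. Litvak, \emph{A remark on the minimal dispersion}, Commun. Contemp. Math. 23 (2021); arXiv:2005.12243.

\bibitem{NSS95} M. Naor, L. J. Schulman, and A. Srinivasan, \emph{Splitters and near-optimal derandomization}, Proc. 36th IEEE Sympos. on Foundations of Computer Science (1995), 182--191.

\bibitem{Nie83} H. Niederreiter, \emph{A quasi-Monte Carlo method for the approximate computation of the extreme values of a function}, Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 523--529.

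\bibitem{PR11} E. Porat and A. Rothschild, \emph{Explicit nonadaptive combinatorial group testing schemes}, IEEE Trans. Inform. Theory 57 (2011), 7982--7989.

\bibitem{Sos18} J. Sosnovec, \emph{A note on the minimal dispersion of point sets in the unit cube}, European J. Combin. 69 (2018), 255--259.

\bibitem{Te18} V. N. Temlyakov, \emph{Universal discretization}, J. Complexity 47 (2018), 97--109.

\bibitem{TVV24} M. Tr\"odler, J. Volec, and J. Vyb\'iral, \emph{A tight lower bound on the minimal dispersion}, European J. Combin. 120 (2024); arXiv:2311.10666.

\bibitem{UV18} M. Ullrich and J. Vyb\'iral, \emph{An upper bound on the minimal dispersion}, J. Complexity 45 (2018), 120--126.

\bibitem{UV22} M. Ullrich and J. Vyb\'iral, \emph{Deterministic constructions of high-dimensional sets with small dispersion}, Algorithmica 84 (2022), 1897--1915; preprint on arXiv, January 2019.

\bibitem{W26} N. Wengiel, \emph{A phase diagram for inverse dispersion}, arXiv:2612.14836, 2026.

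\end{thebibliography}
\end{document}
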